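\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EO}{\operatorname{EO}}
\newcommand{\ST}{\operatorname{ST}}
\newcommand{\GA}{\operatorname{GA}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

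\begin{document}
\title{Asymptotic expansion of Eulerian orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand to all orders the logarithm of the number of Eulerian orientations of any graph whose effective resistances are small. Neither an isoperimetric inequality nor a relation between the degree and the number of vertices is required, so the result covers hypercubes and the ice model on high-dimensional lattices. We also prove that the heuristic estimate of Isaev, McKay and Zhang, which expresses the residual entropy through the spanning tree entropy, holds for every connected simple $d$-regular graph of even degree, with an optimal error $\bigO(1/d)$. Like de Panafieu (2024), we apply the Laplace method to integrals of fixed dimension. Stable polynomials let us do so one vertex at a time.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

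Throughout, $G=(V,E)$ is a connected loopless graph with $n\geq2$ vertices, $m$ edges and even degrees. Multiple edges are allowed unless $G$ is called \emph{simple}. An orientation is \emph{Eulerian} when each vertex has as many incoming as outgoing edges. We write $\EO(G)$ for the number of such orientations. For example, a cycle has $2$ of them and the complete graph $K_5$ has $24$. They are the configurations of the ice model, and $\rho(G)=\frac1n\log\EO(G)$ is called the \emph{residual entropy} of $G$.

Let $\Delta$ be the maximum degree, $\ST(G)$ the number of spanning trees, and $R$ the largest effective resistance between two vertices when every edge is a unit resistor. Treating the out-degrees of a random orientation as a Gaussian vector suggests approximating $\EO(G)$ by
\[
 \GA(G)=\frac{2^m}{\sqrt{\ST(G)}}\left(\frac2\pi\right)^{(n-1)/2}.
\]
Our main result, Theorem~\ref{th:main}, states that for any fixed $r$, as $R\log^2\Delta$ tends to $0$,
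\[
 \log\EO(G)=\log\GA(G)+\sum_{j=1}^{r-1}A_j(G)+\bigO\big(n\,(R\log^2\Delta)^r\big),
\]
with explicit terms $A_j(G)=\bigO(nR^j)$. Such an expansion was known for simple graphs with $\Delta\gg\log^8n$ and Cheeger constant of order $\Delta$ \citep{IMZa}. Those graphs satisfy $R=\bigO(1/\Delta)$. So do hypercubes and high-dimensional tori, which meet neither hypothesis. For these two families, Corollary~\ref{th:lattice} expands $\rho(G)$ in powers of the inverse of the degree $d$, starting with
\[
 \rho(G)=\log\binom d{d/2}-\frac d2\log2+\frac1{8d^2}+\bigO(d^{-3}).
\]
The first two terms, with an error $o(1)$, are due to \citet{HIMZ}.

We then drop the assumption on resistances. Theorem~\ref{th:simple} states that \emph{every} simple graph $G$ of minimum degree $d$ satisfies
\[
 \log\EO(G)=\log\GA(G)+\bigO(n/d).
\]
\citet{IMZb} observed experimentally a strong correlation between $\rho(G)$ and the number of spanning trees, and based a heuristic estimate on it. Our theorem proves this estimate as the degree grows, with an error of the best possible order.

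Our method resembles the way \citet{dP} obtains the asymptotic expansion of regular graphs. He avoids the Cauchy integral with one variable per vertex, applies the Laplace method to an exact integral of fixed dimension, and handles the error terms together as a formal power series. His integral relies on the symmetry of the complete graph, which is not available here. We write $\EO(G)$ instead as an exact product of $n-1$ integrals of dimension one. Each has a Laplace expansion with a uniform remainder, and an identity between formal series glues those expansions together.

Section~\ref{sec:small} treats graphs of small resistance and Section~\ref{sec:simple} arbitrary simple graphs. All proofs are postponed to Section~\ref{sec:proofs}.

\subsection{Related work}

\citet{Pauling} estimated the residual entropy of a $d$-regular graph by
\[
 \hat\rho_d=\log\binom d{d/2}-\frac d2\log2,
\]
and \citet{Nagle} introduced a series of corrections. \citet{Lieb} solved the square lattice exactly. Pauling's value is a lower bound \citep{LiebWu,Schrijver}, and \citet{LasVergnas} gave an upper bound depending on the girth. Recent bounds for regular graphs, including the case $d=4$ of an upper bound conjectured by Schrijver, are due to \citet{SVY}. The residual entropy converges along locally convergent sequences of bounded degree \citep{BBC}, which defines it for infinite lattices.

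For growing degrees, \citet{McKay} found the asymptotics of $\EO(K_n)$. His method was extended in several steps, up to the cumulant expansion of \citet{IMZa} for the expanders mentioned above. For general graphs, \citet{IMZb} proved $\EO(G)\leq2^{n-1}\GA(G)$ and proposed, in the $d$-regular simple case, the estimate
\begin{equation}\label{eq:heuristic}
 \rho_\tau(G)=\hat\rho_d+\frac12\log\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}-\frac{\log\ST(G)}{2n}.
\end{equation}
They showed that no exact relation of this kind holds at fixed degree. They also conjectured $\rho(G)=\hat\rho_d+o(1)$ as $d\to\infty$, which \citet{HIMZ} proved for graphs with few short closed trails.

\paragraph{In what sense is the series asymptotic?}
The order $r$ is fixed and the error is proportional to $n$. We thus expand the residual entropy uniformly in the size of the graph, as is needed for infinite lattices. We obtain $\EO(G)$ itself up to a factor $1+o(1)$ when $R\log^2\Delta\leq n^{-c}$ for some fixed $c>0$. In their own range, \citet{IMZa} let the number of terms grow with $n$, which we do not attempt.

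\paragraph{Why not estimate the high-dimensional integral?}
Earlier expansions integrate $\prod_{uv\in E}\cos(\theta_u-\theta_v)$ and reduce the domain to a region where all the $\theta_u-\theta_v$ are small. When $n$ is very large compared to the degree, this region carries a vanishing fraction of the Gaussian mass, and the integrand changes sign outside of it.

Our alternative borrows several ideas. Extracting a coefficient of a stable polynomial one variable at a time is the method of \citet{Gurvits}. Its use for lower bounds on orientations is surveyed by \citet{CS}. Positive harmonic functions were used to derive normal approximations from zero-free sectors by \citet{MS}. Eliminating the vertices of a network in random order, to keep errors from accumulating, comes from \citet{KS}. Our bound on diagrams is in the spirit of \citet{MingoSpeicher}.

\subsection{Definitions and elementary properties}
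\label{sec:def}

An integer $r\geq1$ is fixed. Unless stated otherwise, implicit constants and the meaning of ``small enough'' or ``large enough'' depend only on $r$. The operator norm and trace norm of a matrix are $\|B\|$ and $\|B\|_1$.

\paragraph{Networks.}
A \emph{network} on a finite set $V$ is a quadratic form $L(a)=\sum_{\{u,v\}}c_{uv}(a_u-a_v)^2$ with conductances $c_{uv}\geq0$. Set
\[
 L_v(a)=\sum_{u\neq v}c_{uv}(a_u-a_v)^2,\qquad
 \sigma_v^2=\sum_{u\neq v}c_{uv},\qquad
 R_L(x,y)=\sup_a\frac{(a_x-a_y)^2}{L(a)}.
\]
Then $L_v\leq L$, $\sum_vL_v=2L$, and $R_L(v,x)\geq\sigma_v^{-2}$ for $x\neq v$. We refer to \citet{LP} for the following facts. The resistance $R_L$ is a metric. It decreases when conductances increase or vertices are identified, and it is the least energy of a unit flow (Thomson's principle). Identifying $x$ and $y$ multiplies the weighted number $\ST(L)$ of spanning trees by $R_L(x,y)$.

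When a \emph{root} $o$ is given, we restrict to vectors with $a_o=0$ and view $L$ as a matrix indexed by $V\setminus\{o\}$. Then $\det L=\ST(L)$ and $(L^{-1})_{xx}=R_L(x,o)$.

If $\sigma_v>0$ and $a\in\R^{V\setminus\{v\}}$, let $\bar a$ extend $a$ by $\bar a_v=\sigma_v^{-2}\sum_uc_{uv}a_u$. The \emph{Schur complement} $(L/v)(a)=L(\bar a)$ satisfies $\ST(L)=\sigma_v^2\ST(L/v)$.

For the graph $G$, let $\nabla$ be an oriented incidence matrix and $L_G=\nabla^\top\nabla$. Let $T$ be the orthogonal projection of $\R^E$ onto the image of $\nabla$. Then $R_e=T_{ee}$ is the resistance between the ends of $e$, and also the probability that $e$ lies in a uniform spanning tree.

\paragraph{Stable vectors.}
A random vector $X\in\Z^V$ with finite support is \emph{stable} if $\sum_vX_v=0$ and $p(z)=\E\prod_vz_v^{X_v}$ does not vanish when all the $z_v$ lie in a common open half-plane with $0$ on its boundary. It is \emph{balanced} if moreover $-X$ has the law of $X$. Its \emph{cumulant function} $F(y)=\log p(e^y)$ is holomorphic where the imaginary parts of the $y_v$ differ by less than $\pi$. The form $L(a)=\operatorname{Var}\langle a,X\rangle$ is a network, since $c_{uv}=-\operatorname{Cov}(X_u,X_v)\geq0$ (see \citealp{BBL}, or Lemma~\ref{th:det}). Note that $\sigma_v^2$ is the variance of $X_v$.

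Stability is preserved by $X\mapsto-X$ and by real exponential tilting. The generating function of $X_v$ has only real zeros, so its law is log-concave with no gap. In the balanced case, $0$ is thus a most likely value of $X_v$. Balanced vectors are closed under independent sums and under two further operations.
\begin{itemize}
\item \emph{Merging $x$ with the root} adds $X_x$ to $X_o$ and deletes the coordinate $x$. It sets $z_x=z_o$ in $p$.
\item \emph{Conditioning $v$} conditions on $X_v=0$ and deletes the coordinate $v$. After multiplying $p$ by a monomial, this amounts to differentiating in $z_v$ and setting $z_v=0$. Both preserve the half-plane property when the result is nonzero \citep{COSW}.
\end{itemize}
We write $F^*$ and $L^*$ for the cumulant function and the network after one conditioning.

\paragraph{Laplace series.}
Let $F$ be even and holomorphic near $0\in\C^U$, with real coefficients and positive definite Hessian $L$. Let $F^{(k)}$ be its $k$th derivative at $0$, a symmetric $k$-linear form, and $\xi$ a centered Gaussian vector of covariance $L^{-1}$. Define $A_0(F)=-\frac12\log\det(2\pi L)$ and, as formal power series,
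\[
 \sum_{j\geq1}A_j(F)z^j=\log\E\exp\sum_{k\geq2}\frac{(-1)^kz^{k-1}}{(2k)!}F^{(2k)}(\xi,\dots,\xi).
\]
This termwise expectation is the exponential Hadamard product used by \citet{dP}. For a small neighborhood $\Omega$ of $0$, the classical Laplace method gives, as $z\to0^+$ and locally uniformly in $F$,
\begin{equation}\label{eq:classical}
 \log\int_\Omega e^{F(i\theta)/z}\frac{d\theta}{(2\pi\sqrt z)^{|U|}}
 =\frac{F(0)}z+\sum_{j=0}^{r-1}A_j(F)z^j+\bigO_F(z^r).
\end{equation}
We set $\cA(F)=\sum_{j=0}^{r-1}A_j(F)$. For a cumulant function, those definitions are applied with $y_o=0$ and $U=V\setminus\{o\}$.

\paragraph{Diagrams.}
A \emph{diagram} is a connected multigraph with even degrees, loops allowed. Its \emph{excess} is its number of edges minus its number of vertices. Its \emph{value} is obtained by placing $F^{(k)}$ on each vertex of degree $k$, placing $L^{-1}$ on each edge, and summing over all indices. By Wick's formula, for $j\geq1$, $A_j(F)$ is a universal rational combination of the values of the finitely many diagrams of excess $j$ and minimum degree at least $4$. This extends $A_j$ to functions with complex coefficients and invertible Hessian. We extend $A_0$ by analytic continuation.

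\paragraph{Two classical theorems.}
The first is the Lax conjecture, proved by \citet{HV} and \citet{LPR}. Let $h(x,s,t)$ be a real homogeneous polynomial with $h(1,0,0)=1$, having only real zeros in $x$ for all real $s,t$. Then $h=\det(xI+sQ+tW)$ for some real symmetric matrices $Q$ and $W$.

The second is Grothendieck's inequality in dual form \citep{Pisier}. If $f_x$ and $g_y$ are vectors of norm at most $1$ in a Euclidean space, the matrix $\big(\frac12\langle f_x,g_y\rangle\big)_{x,y}$ is a convex combination of matrices $b\,b'^\top$, where $b$ and $b'$ have entries $\pm1$.

\section{Graphs of small resistance}
\label{sec:small}

Orient the edges of $G$ uniformly and independently, and let $X_v$ be the out-degree of $v$ minus half its degree. The generating function of this \emph{orientation vector} is a monomial times $\prod_{uv\in E}(z_u+z_v)$, so $X$ is balanced. We have
\[
 F(y)=\sum_{uv\in E}\log\cosh\frac{y_u-y_v}2,\qquad L=\frac{L_G}4,\qquad \log\GA(G)=m\log2+A_0(F).
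\]
For any ordering $v_1,\dots,v_n$ of the vertices,
\begin{equation}\label{eq:exact}
 \EO(G)=2^m\,\Prob(X=0)=2^m\prod_{k=1}^{n-1}\Prob(X_{v_k}=0\mid X_{v_1}=\dots=X_{v_{k-1}}=0).
\end{equation}
Each factor is a Cauchy integral in one variable. Its integrand is not explicit, but it comes from a balanced vector, and this will be enough.

\subsection{Laplace method}
\label{sec:laplace}

Conditioning a Gaussian vector replaces its covariance by a Schur complement. The same is almost true of a balanced vector, and the error is carried by the edges at the conditioned vertex.

\begin{lemma}\label{th:schur}
Let $X$ be balanced and condition a vertex $v$ with $\sigma=\sigma_v>0$. Then $\Prob(X_v=0)=\Theta\big((1+\sigma^2)^{-1/2}\big)$ and, for an absolute constant $C_0$ and all $a\in\R^{V\setminus\{v\}}$,
\[
 |L^*(a)-L(\bar a)|\leq\frac{C_0}{1+\sigma^2}L_v(\bar a).
\]
\end{lemma}

The next result describes $F^*$ to all orders, uniformly in the number of vertices. We write the argument of $F$ as $(y,w)$, where $w$ is the coordinate $v$.

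\begin{proposition}\label{th:laplace}
There is an absolute constant $c_0>0$ such that the following holds on the complex polydisc $\cD=\{\|y\|_\infty\leq c_0\}$. Let $X$ be balanced and condition a vertex $v$ with $\sigma=\sigma_v$ large enough. The equation $\partial_vF(y,w)=0$ has a holomorphic solution $w(y)$ with $w(0)=0$. Define
\begin{gather*}
 H(y)=F(y,w(y)),\qquad
 \phi_y(\theta)=\frac{H(y)-F(y,w(y)+i\theta)}{\sigma^2},\qquad
 H_0(y)=-\frac12\log\big(2\pi\sigma^2\phi_y''(0)\big),\\
 \sum_{j\geq1}H_j(y)z^j=\log\sum_{k\geq0}\frac{(2k-1)!!\,z^k}{(\sigma^2\phi_y''(0))^k}
 [\theta^{2k}]\left(\frac{\phi_y(\theta)}{\phi_y''(0)\theta^2/2}\right)^{-k-1/2}.
\end{gather*}
Then $H$ and the $H_j$ are even and holomorphic, $H_j(y)-H_j(0)=\bigO(\sigma^{-2j})$ for $0\leq j<r$, and
\[
 \log\Prob(X_v=0)+F^*(y)=H(y)+\sum_{j=0}^{r-1}H_j(y)+\bigO(\sigma^{-2r}).
\]
\end{proposition}

\subsection{Gluing the expansions}
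\label{sec:gluing}

Given $\eps>0$ and $\Lambda\geq1$, a rooted balanced vector is \emph{$(\eps,\Lambda)$-tame} if $R_L(x,o)\leq\eps$ for all $x$, and
\begin{equation}\label{eq:tame}
 |F^{(k)}(a,a',b_3,\dots,b_k)|\leq\Lambda^{k-2}\sqrt{L(a)L(a')}\,\|b_3\|_\infty\cdots\|b_k\|_\infty
\end{equation}
for $2\leq k\leq2r$ and all real vectors vanishing at the root. Stability provides the second condition at a logarithmic price.

\begin{lemma}\label{th:tame}
Let $X$ be balanced and rooted, and $\Gamma\geq2$. If $\sum_v\sigma_v^2a_v^2\leq\Gamma L(a)$ whenever $a_o=0$, then \eqref{eq:tame} holds with $\Lambda=\bigO(\log\Gamma)$.
\end{lemma}

For a tame vector, each unit of excess in a diagram gains a factor $\eta=\eps\Lambda^2$.

\begin{lemma}\label{th:diagrams}
Let $X$ be $(\eps,\Lambda)$-tame and $\eta=\eps\Lambda^2$.
\begin{itemize}
\item[(a)] Let $1\leq j<r$ and let $B$ be symmetric with $\|B\|\leq1$. Replacing $L^{-1}$ by $L^{-1/2}(I-B)L^{-1/2}$ on all the edges of the diagrams changes $A_j(F)$ by $\bigO(\|B\|_1\eta^j)$. In particular, $A_j(F)=\bigO(|V|\eta^j)$.
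\item[(b)] Let $0\leq j<r$ and let $K$ be even and holomorphic, with $|K(y)-K(0)|\leq\kappa$ for $\|y\|_\infty\leq c_0$. If $\kappa\eps$ is small enough, then $K''(0)=L^{1/2}BL^{1/2}$ with $\|B\|\leq1/2$, and $A_j(F+K)-A_j(F)=\bigO(\kappa\eps\eta^j)$.
\end{itemize}
\end{lemma}

It follows that the truncated series $\cA$ almost satisfies the recurrence behind \eqref{eq:exact}.

\begin{proposition}\label{th:step}
If $X$ is $(\eps,\Lambda)$-tame both before and after conditioning a vertex $v\neq o$, and $\eta=\eps\Lambda^2$ is small enough, then
\[
 \cA(F)=\log\Prob(X_v=0)+\cA(F^*)+\bigO(\eta^r).
\]
\end{proposition}

\subsection{Asymptotic expansion of Eulerian orientations}
\label{sec:expansion}

To iterate Proposition~\ref{th:step}, we must keep the resistances small. A random order achieves this for almost all vertices.

\begin{lemma}\label{th:drift}
Let $\eps$ be small enough, and let a balanced vector with connected network evolve in continuous time. Suppose that each vertex is conditioned at rate at most $1$, and only when its current variance is at least $1/\eps$. Vertices may also be merged with the root. Let $R_t$ be the resistance between two given vertices, frozen at its last value when one of them disappears. Then each jump at most doubles $R_t$ and, for some $\nu=\Theta(1/\eps)$ and all $t_0\geq0$,
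\[
 \Prob\Big(\sup_{t\leq t_0}R_t>2R_0\Big)\leq2^{-\nu}e^{4t_0},\qquad \E R_{t_0}\leq e^{4t_0/\nu}R_0.
\]
\end{lemma}

The few vertices whose resistance grows are merged with the root, at a negligible cost. This leads to our main result.

\begin{theorem}\label{th:main}
Let $(\xi_e)_{e\in E}$ be a centered Gaussian vector of covariance $T$, and define
\[
 \sum_{j\geq1}A_j(G)z^j=\log\E\exp\sum_{e\in E}\left(\frac{\log\cos(\sqrt z\,\xi_e)}z+\frac{\xi_e^2}2\right).
\]
Then $A_j(G)=\bigO_j(nR^j)$. For every $r\geq1$, if $R\log^2\Delta$ is small enough,
\[
 \log\EO(G)=\log\GA(G)+\sum_{j=1}^{r-1}A_j(G)+\bigO\big(n\,(R\log^2\Delta)^r\big).
\]
If moreover $R\log^3\Delta\leq1$, the error is $\bigO(nR^r)$.
\end{theorem}

\subsection{Computations and numerical experiment}
\label{sec:computations}

From $\log\cos x=-x^2/2-x^4/12-x^6/45-\cdots$ and Wick's formula, we obtain
\begin{equation}\label{eq:first}
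 A_1(G)=-\frac14\sum_eR_e^2,\qquad
 A_2(G)=-\frac13\sum_eR_e^3+\frac14\sum_{e,f}R_eR_fT_{ef}^2+\frac1{12}\sum_{e,f}T_{ef}^4.
\end{equation}
For $K_n$ with $n$ odd, we have $R=2/n$, $A_1=-\frac{n-1}{2n}$ and $A_2=-\frac{(n-1)(n-2)}{4n^3}$. The theorem with $r=3$ predicts that the last row of the following table stays bounded. The middle row lists the known numbers of labeled regular tournaments.
\[
\begin{array}{c|cccc}
 n&5&7&9&11\\\hline
 \EO(K_n)&24&2640&3230080&48251508480\\
 n^2\big(\log(\EO/\GA)-A_1-A_2\big)&-0.30&-0.37&-0.41&-0.42
\end{array}
\]
For hypercubes and tori, each $A_j(G)$ can be expanded in turn.

\begin{corollary}\label{th:lattice}
Let $d$ be even. Let $G$ be the hypercube $Q_d$, or the torus $(\Z/s\Z)^{d/2}$ with $s$ large enough in terms of $r$. There are rational numbers $b_2=1/8,\,b_3,\,b_4,\dots$, depending only on which of the two families is considered, such that
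\[
 \rho(G)=\hat\rho_d+\sum_{j=2}^{r-1}b_jd^{-j}+\bigO(d^{-r})
\]
as $d\to\infty$, uniformly in $s$. The expansion for tori therefore also holds for the lattice $\Z^{d/2}$.
\end{corollary}

\section{Simple graphs}
\label{sec:simple}

A simple graph of large minimum degree may have large resistances, as in a long ring of dense pieces. We will see that only a proportion $\bigO(1/d)$ of the factors in \eqref{eq:exact} then escapes the Laplace method.

\subsection{Resistance clusters}
\label{sec:clusters}

We first group the vertices around a small number of centers. In the next two lemmas, the edges of $\cT$ are arbitrary pairs of vertices.

\begin{lemma}\label{th:clusters}
Let $G$ be simple with minimum degree $d$. There are a set of $\bigO(n/d)$ vertices, called \emph{centers}, and a tree $\cT$ on $V$ with the following properties. Each other vertex is a leaf of $\cT$, attached to a center at resistance at most $16/d$. The sum of the resistances $R_{L_G}(x,y)$ over the edges $xy$ of $\cT$ is $\bigO(n/d)$.
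\end{lemma}

The centers will be handled by the following rough estimate.

\begin{lemma}\label{th:rough}
Let $X$ be a balanced vector on a set $U$, with connected network $L$. For any tree $\cT$ on $U$,
\[
 \log\Prob(X=0)=A_0(F)+\bigO\Big(|U|+\sum_{xy\in\cT}R_L(x,y)\Big).
\]
\end{lemma}

\subsection{Eulerian orientations and spanning trees}
\label{sec:trees}

Conditioning the other vertices in random order gives our second theorem.

\begin{theorem}\label{th:simple}
There is an absolute constant $C$ such that every connected simple graph with $n$ vertices, even degrees and minimum degree $d\geq2$ satisfies
\[
 \big|\log\EO(G)-\log\GA(G)\big|\leq C\,\frac nd.
\]
In particular, if $G$ is $d$-regular, then $\rho(G)=\rho_\tau(G)+\bigO(1/d)$. This order is optimal, since
\[
 \rho(K_{d+1})-\rho_\tau(K_{d+1})\sim\frac{\log(\pi/2)}{2d}.
\]
\end{theorem}

For comparison, Cayley's formula shows that Pauling's estimate errs by $(1+o(1))\frac{\log d}d$ on $K_{d+1}$. \citet{Kostochka} proved $\log\ST(G)=\sum_v\log\deg(v)+\bigO(n\log^2(d)/d)$ for connected simple graphs. Theorem~\ref{th:simple} thus also yields $\rho(G)=\hat\rho_d+o(1)$ for simple $d$-regular graphs, with no condition on closed trails.

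\section{Proofs}
\label{sec:proofs}

The proofs follow the order of the statements. Two auxiliary lemmas are added along the way.

\subsection{Proofs of Section~\ref{sec:small}}

\subsubsection{Proofs of Section~\ref{sec:laplace}}

Let $e_v$ be the basis vector of the coordinate $v$, and $\partial_a$ the derivative in the direction $a$.

\begin{lemma}\label{th:det}
Let $X$ be stable, $v\in V$, and $a\in\R^V$ with $a_v=0$. There are an integer $N$ and finitely many numbers $q_k\in[0,1]$, $\omega_{uk}\geq0$ and $W_{k\ell}\in\R$ such that, with $s=e^w-1$, $D_k=1+sq_k$ and $|\Im w|<\pi$,
\begin{align}
 \E e^{wX_v}&=e^{-Nw}\prod_kD_k,\label{eq:d0}\\
 \partial_uF(we_v)-\partial_uF(0)&=-s\sum_k\frac{\omega_{uk}}{D_k}\qquad(u\neq v),\label{eq:d1}\\
 \partial_a^2F(we_v)-L(a)&=\sum_{k,\ell}W_{k\ell}^2\Big(1-\frac1{D_kD_\ell}\Big)-s\sum_{u\neq v}\sum_k\frac{a_u^2\,\omega_{uk}}{D_k}.\label{eq:d2}
\end{align}
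Moreover $c_{uv}=\sum_k\omega_{uk}$, and
\begin{equation}\label{eq:third}
 \partial_v\partial_a^2F(0)=\sum_{k,\ell}W_{k\ell}^2(q_k+q_\ell)-L_v(a),\qquad
 |\partial_v\partial_a^2F(0)|\leq L_v(a).
\end{equation}
\end{lemma}

\begin{proof}
Choose $N$ such that $P(z)=p(z)\prod_uz_u^N$ is a polynomial. It is homogeneous and $P(\one)=1$. For real $b$ and nonreal $x$, stability gives $P(x\one+b)\neq0$. By the Lax conjecture, for every real $b$,
\[
 P(\one+se_v+tb)=\det(I+sQ+tW^b),
\]
where $W^b$ is real symmetric and $Q$ can be taken diagonal. The entries $q_k$ of $Q$ are determined by the case $t=0$, which is \eqref{eq:d0}. Since $P$ is positive on the positive orthant, we have $q_k\in[0,1]$, and $W^b$ is positive semidefinite when $b\geq0$.

The first two derivatives of the logarithm of the determinant at $t=0$ are $\sum_kW^b_{kk}/D_k$ and $-\sum_{k,\ell}(W^b_{k\ell})^2/(D_kD_\ell)$. The first gives \eqref{eq:d1} with $\omega_{uk}=q_kW_{kk}^{e_u}$. Since $a_v=0$, we have coordinatewise
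\[
 e^{we_v+ta}=\one+se_v+ta+t^2a^2/2+\cdots,
\]
and the chain rule gives \eqref{eq:d2} with $W=W^a$.

Differentiating \eqref{eq:d1} and \eqref{eq:d2} at $w=0$ gives the two remaining identities. In particular $\partial_v\partial_a^2F(0)\geq-L_v(a)$. The same inequality for $-X$ is the upper bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:schur}]
Adding a constant to $a$, we assume $\bar a_v=0$, and we write $a$ for $\bar a$. Thus $\sum_uc_{uv}a_u=0$. Apply Lemma~\ref{th:det} with $w=i\theta$ and $|\theta|<\pi$, and set $\chi(\theta)=\E e^{i\theta X_v}$. We have $|s|\leq|\theta|$ and
\[
 \sigma^2=\sum_kq_k(1-q_k),\qquad |D_k|^2=1-4q_k(1-q_k)\sin^2(\theta/2).
\]
By symmetry, $\E z^{X_v}$ is a polynomial in $z+1/z$. Hence the $q_k$ in $(0,1)$ come in pairs $q,1-q$, and $1/2$ has even multiplicity. Each factor $|D_k|\neq1$ therefore occurs at least twice in $|\chi|$. For all $k$ and $\ell$, equal or not, we deduce
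\begin{equation}\label{eq:decay}
 |\chi(\theta)|\leq\frac{|\chi(\theta)|}{|D_k|}\leq\frac{|\chi(\theta)|}{|D_kD_\ell|}\leq e^{1-2\sigma^2\theta^2/\pi^2}.
\end{equation}
Integration gives the upper bound on $\Prob(X_v=0)$. The lower bound follows from Chebyshev's inequality, because $0$ is a most likely value.

Set $\alpha_k=\sum_u\omega_{uk}a_u$. Then $\sum_k\alpha_k=0$, and $\sum_k|\alpha_k|\leq\sigma\sqrt{L_v(a)}$ by Cauchy--Schwarz. Since $X$ is centered, \eqref{eq:d1} gives
\[
 \partial_aF(i\theta e_v)=s^2\sum_k\frac{\alpha_kq_k}{D_k}.
\]
Third derivatives of the even function $F$ vanish at $0$, so $\sum_{k,\ell}W_{k\ell}^2(q_k+q_\ell)=L_v(a)$ by \eqref{eq:third}. The terms linear in $s$ thus cancel in \eqref{eq:d2}, leaving
\[
 \partial_a^2F(i\theta e_v)-L(a)
 =\sum_{k,\ell}W_{k\ell}^2\,\frac{s^2q_kq_\ell+s(q_k+q_\ell)(1-D_kD_\ell)}{D_kD_\ell}
 +s^2\sum_{u,k}\frac{a_u^2\,\omega_{uk}q_k}{D_k}.
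\]
The first numerator is $\bigO(\theta^2(q_k+q_\ell))$. With $Y=\langle a,X\rangle$, the bound \eqref{eq:decay} now yields
\[
 \E\big[(Y^2-L(a))e^{i\theta X_v}\big]
 =\chi\cdot\big(\partial_a^2F-L(a)+(\partial_aF)^2\big)
 =\bigO\Big(L_v(a)(\theta^2+\sigma^2\theta^4)e^{-2\sigma^2\theta^2/\pi^2}\Big).
\]
The integral over $\theta$ is $\bigO(L_v(a)(1+\sigma^2)^{-3/2})$. We divide it by $2\pi\Prob(X_v=0)$, and note that $L^*(a)=\E[Y^2\mid X_v=0]$ by symmetry.
\end{proof}

For complex arguments, we use the zeros in the variable $z_v$. Fix $y\in\C^{V\setminus\{v\}}$ with $\|y\|_\infty<1$. By stability, the nonzero roots of $z_v\mapsto p(e^y,z_v)$ can be written $-e^{\zeta_k}$ with $|\Im\zeta_k|\leq\|y\|_\infty$. Hence, for some real $\lambda$ and some nonzero $C(y)$,
\begin{equation}\label{eq:factor}
 p(e^y,e^w)=C(y)\,e^{\lambda w}\prod_k\cosh\frac{w-\zeta_k}2.
\end{equation}
Write $w-\zeta_k=\alpha_k+i\beta_k$. Since $2|\cosh\frac{\alpha+i\beta}2|^2=\cosh\alpha+\cos\beta$, we obtain
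\begin{equation}\label{eq:roots}
 \Im\partial_vF(y,w)=\frac12\sum_k\frac{\sin\beta_k}{\cosh\alpha_k+\cos\beta_k},\qquad
 |\partial_v^2F(y,w)|\leq\frac12\sum_k\frac1{\cosh\alpha_k+\cos\beta_k},
\end{equation}
with equality in the second formula at the origin.

\begin{lemma}\label{th:gradient}
If $X$ is balanced, then $\partial_vF(y,w)=\bigO(\sigma_v^2)$ for $\|y\|_\infty\leq1/2$ and $|w|\leq2$, with an absolute constant.
\end{lemma}

\begin{proof}
Let $\Sigma(y)=\sum_k1/\cosh(\Re\zeta_k)$ and $g(y)=\partial_vF(y,i\pi/2)$. By \eqref{eq:roots}, we have $\Sigma(0)=\Theta(\sigma_v^2)$, and $\Im g(y)$ is nonnegative and of order $\Sigma(y)$ for $\|y\|_\infty<1$. Apply Carath\'eodory's inequality, for holomorphic functions with nonnegative imaginary part, on each complex line through $0$. For $\|y\|_\infty\leq1/2$, it gives
\[
 |g(y)-g(0)|\leq2\Im g(0)=\bigO(\sigma_v^2).
\]
Hence $\Sigma(y)=\bigO(\sigma_v^2)$. For $|w|\leq2$ we have $|\beta_k|\leq5/2<\pi$, so \eqref{eq:roots} gives $\partial_v^2F(y,w)=\bigO(\sigma_v^2)$. Thus $\partial_vF$ varies by $\bigO(\sigma_v^2)$ between consecutive points of the list $(0,0)$, $(0,i\pi/2)$, $(y,i\pi/2)$, $(y,w)$. It vanishes at the first one.
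\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:laplace}]
The function $\sigma^{-2}\partial_vF$ is bounded by Lemma~\ref{th:gradient}. At the origin it vanishes, and its derivative in $w$ is $1$. For small $c_0$, Cauchy's estimates and Rouch\'e's theorem give a unique zero $w(y)$ near $0$ for $y\in\cD$. It is holomorphic and satisfies $w(y)=\bigO(c_0)$ and $|\phi_y''(0)-1|\leq1/4$.

The functions $\phi_y$ are uniformly bounded on the unit disc and vanish to second order at $0$. This gives the bounds on the $H_j$. It also gives an absolute $\theta_0\in(0,1)$ such that $\Re\phi_y(\theta)\geq\theta^2/4$ on $[-\theta_0,\theta_0]$. Evenness follows from $w(-y)=-w(y)$ and $\phi_{-y}(\theta)=\phi_y(-\theta)$.

Cauchy's formula on the circle through the saddle point reads
\[
 \Prob(X_v=0)\,e^{F^*(y)}=\frac1{2\pi}\int_{-\pi}^{\pi}p\big(e^y,e^{w(y)+i\theta}\big)\,d\theta.
\]
At $w=w(y)$ we have $\beta_k=\bigO(c_0)$. After decreasing $c_0$, we get $\cos(\beta_k+\theta)\leq\cos\beta_k-\theta_0^2/4$ for $\theta_0\leq|\theta|\leq\pi$. In this range, \eqref{eq:factor} and \eqref{eq:roots} give
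\[
 \big|e^{-H(y)}p(e^y,e^{w(y)+i\theta})\big|^2
 =\prod_k\frac{\cosh\alpha_k+\cos(\beta_k+\theta)}{\cosh\alpha_k+\cos\beta_k}
 \leq\exp\Big(-\frac{\theta_0^2}2\,\sigma^2|\phi_y''(0)|\Big),
\]
which is exponentially small in $\sigma^2$.

The rest of the integral is $\frac{e^{H(y)}}{2\pi}\int_{-\theta_0}^{\theta_0}e^{-\sigma^2\phi_y(\theta)}d\theta$. We apply the Laplace method with large parameter $\sigma^2$, using the expression of the coefficients from \citet[Section~2.1]{dP}. Its remainder depends only on the three bounds just obtained for $\phi_y$, $\phi_y''(0)$ and $\Re\phi_y$, so it is uniform in $X$ and $y$. Taking logarithms concludes the proof.
\end{proof}

\subsubsection{Proofs of Section~\ref{sec:gluing}}

\begin{proof}[Proof of Lemma~\ref{th:tame}]
Take real vectors $a$ and $b$ vanishing at the root, with $L(a)=1$ and $\|b\|_\infty\leq1$. Set $h(s)=\partial_a^2F(sb)$.

The inequality in \eqref{eq:third} is unchanged when a constant is added to $a$, so it holds for every $v$. For real $s$, apply it to $X$ tilted by $sb$ and sum over $v$. This gives $|h'(s)|\leq2h(s)$, hence $0\leq h(s)\leq e^{2|s|}$.

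For $\|y\|_\infty\leq1/4$, Lemma~\ref{th:gradient} and Cauchy's estimate bound the derivative of $\partial_vF$ in any complex direction of sup norm $1$. In other words, $\sum_u|\partial_u\partial_vF(y)|=\bigO(\sigma_v^2)$. Using $2|a_ua_v|\leq a_u^2+a_v^2$, we get $h(s)=\bigO(\sum_v\sigma_v^2a_v^2)=\bigO(\Gamma)$ for complex $|s|\leq1/4$.

Cut this disc along its real diameter. In each half, the harmonic measure of the circular arc seen from $s$ is $\bigO(|s|)$. As $\log|h|$ is subharmonic, $h(s)=\bigO(1)$ for $|s|\leq1/(8\log\Gamma)$. Cauchy's estimate gives
\[
 F^{(k)}(a,a,b,\dots,b)=h^{(k-2)}(0)=\bigO(\log^{k-2}\Gamma).
\]
Polarization in $a$ and in $b$ gives \eqref{eq:tame} for $k\geq3$. The case $k=2$ is the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:diagrams}]
Consider more generally a diagram of excess $j$ whose edges carry complex matrices $L^{-1/2}B_eL^{-1/2}$ with $\|B_e\|\leq2$, and whose vertices carry complex forms satisfying \eqref{eq:tame} up to a constant factor. Its degrees are even, so it has no bridge. It can therefore be built from any of its cycles by adding $j$ ears, or from any of its vertices by adding $j+1$ ears. An ear is a path, possibly closed, whose ends are already present and whose inner vertices are new.

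We remove the ears in reverse order, each time replacing the two ends by vectors with entries $\pm1$. When an ear is reached, each of its inner vertices has received such vectors in all its arguments but two. An inner vertex of degree $k$ has thus become a matrix $L^{1/2}ML^{1/2}$ with $\|M\|=\bigO(\Lambda^{k-2})$. The product along the ear is $L^{-1/2}M'L^{-1/2}$, where $\|M'\|$ is at most a constant times the product of those norms. Its entries are $f_x^\top M'f_y$, with $f_x=L^{-1/2}e_x$ of squared norm $R_L(x,o)\leq\eps$. Apply Grothendieck's inequality to the real and imaginary parts. It writes this matrix as a combination of matrices $b\,b'^\top$ with entries $\pm1$, the absolute values of the coefficients summing to $\bigO(\eps\|M'\|)$. The removal can then continue in each term.

Each ear contributes a factor $\bigO(\eps)$. The exponents of $\Lambda$ add up to at most $\sum(\deg-2)=2j$.

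(a) Change the edges one at a time. Each difference is a diagram in which one edge has $B_e=B$. Start from a cycle through this edge. After removing the $j$ ears, we are left with the trace of a product containing $B$. It is bounded by $\|B\|_1$ times the operator norms of the other factors, for a total of $\bigO(\|B\|_1\eta^j)$. The last claim is the case $B=I$.

(b) By Cauchy's estimates, $K^{(k)}$ is $\bigO(\kappa)$ on vectors of sup norm at most $1$. Since $\|a\|_\infty^2\leq\eps L(a)$, it satisfies \eqref{eq:tame} with an additional factor $\bigO(\kappa\eps)$. This proves the claim on $K''(0)$. It also shows that the diagrams of $F+tK$ are of the above type for $t\in[0,1]$.

The derivative of $A_j(F+tK)$ in $t$ is a combination of diagrams of excess $j$ in which one special vertex carries a derivative of $K$. Indeed, differentiating an edge subdivides it by a special vertex of degree $2$, and for $j=0$ the diagram is a single loop. Start from the special vertex. The $j+1$ ears contribute $\bigO(\eps^{j+1}\Lambda^{2j})$. The special vertex is then evaluated on vectors with entries $\pm1$ and contributes $\bigO(\kappa)$. It remains to integrate over $t$.
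\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:step}]
We have $\sigma_v^{-2}\leq R_L(v,o)\leq\eps$, so Proposition~\ref{th:laplace} applies. Set $F_z=H+\sum_{j<r}z^{j+1}H_j$.

We first prove an identity between Taylor coefficients, for a fixed $F$. Evaluate the integral \eqref{eq:classical} over a small box by integrating in $\theta_v$ first. As $z\to0^+$, the Laplace method with parameter $\sigma_v^2/z$ turns the inner integral into $\exp(F_z(i\theta')/z+\bigO_F(z^r))$, where $\theta'$ denotes the other variables. Apply \eqref{eq:classical} to $F_z$ and compare the two results. Since $H(0)=0$, we get
\begin{equation}\label{eq:fubini}
 \sum_{j<r}z^j\big(A_j(F)-H_j(0)-A_j(F_z)\big)=\bigO_F(z^r).
\end{equation}

We now make this uniform. Let $z$ be complex with $|z|\leq c/\eta$, for a small constant $c$. By Proposition~\ref{th:laplace}, the even function $F_z-F^*$ differs from its value at $0$ by $\bigO(1+|z|)$ on $\cD$, and by $\bigO(\eps^r)$ when $z=1$. Apply Lemma~\ref{th:diagrams}(b) to $F^*$. It shows that
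\[
 \varphi(z)=\sum_{j<r}z^j\big(A_j(F_z)-A_j(F^*)\big)
\]
is holomorphic and $\bigO(1)$ on the disc $|z|\leq c/\eta$, with $\varphi(1)=\bigO(\eps^r)$. By Cauchy's estimates, its Taylor polynomial of degree $r-1$, evaluated at $1$, is $\varphi(1)+\bigO(\eta^r)=\bigO(\eta^r)$. By \eqref{eq:fubini}, this value equals $\cA(F)-\sum_{j<r}H_j(0)-\cA(F^*)$. Finally, Proposition~\ref{th:laplace} at $y=0$ gives $\sum_{j<r}H_j(0)=\log\Prob(X_v=0)+\bigO(\eps^r)$.
\end{proof}

\subsubsection{Proofs of Section~\ref{sec:expansion}}

\begin{proof}[Proof of Lemma~\ref{th:drift}]
Merging does not increase resistances. Let $\gamma=C_0\eps\leq1/2$ and $\nu=1/(2\gamma)$. Let $g$ be the potential of the unit current between the two vertices in the current network, so that $L(g)=R_t$. The numbers $\lambda_v=L_v(g)/L(g)$ lie in $[0,1]$ and sum to $2$.

Suppose that a third vertex $v$ is conditioned. By Lemma~\ref{th:schur}, we have $L^*(a)\geq(L-\gamma L_v)(\bar a)$. The new resistance is thus at most the resistance in the network $L-\gamma L_v$. Thomson's principle, applied to the old current, bounds the latter by
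\[
 R_t+\frac\gamma{1-\gamma}L_v(g)\leq R_t\Big(1+\frac{\lambda_v}\nu\Big)\leq2R_t.
\]
So $R_t^\nu$ is multiplied by at most $e^{\lambda_v}\leq1+2\lambda_v$. Summing over $v$ shows that $e^{-4t}R_t^\nu$ is a supermartingale. The two bounds follow from the maximal inequality and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose a root $o$ and let $X$ be the orientation vector. If $\xi$ has covariance $L^{-1}=4L_G^{-1}$, then $\nabla\xi/2$ has covariance $T$. Hence $A_j(G)=A_j(F)$. The form $F^{(k)}$ is a constant times $\sum_{uv\in E}(e_u-e_v)^{\otimes k}$. By Cauchy--Schwarz, $X$ is $(4R,\bigO(1))$-tame, and Lemma~\ref{th:diagrams}(a) gives $A_j(G)=\bigO(nR^j)$. We must prove
\begin{equation}\label{eq:goal}
 \log\Prob(X=0)=\cA(F)+\bigO\big(n\,(R\log^2\Delta)^r\big).
\end{equation}

\paragraph{Adding noise.}
Let $\delta=R^r$. For each $x\neq o$ in turn, add $Z_x(e_x-e_o)$ to $X$, where $Z_x$ is the difference of two new independent Bernoulli variables of parameter $\delta$. The added vector is balanced, with generating function $(1-\delta+\delta z_x/z_o)(1-\delta+\delta z_o/z_x)$.

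Given that all coordinates other than $x$ and $o$ vanish, $0$ is a most likely value of $X_x$. So each addition multiplies $\Prob(X=0)$ by a number in $[1-2\delta,1]$. The cumulants of $Z_x$ are bounded by constants times its variance, so the vector stays $(4R,\bigO(1))$-tame. By Lemma~\ref{th:diagrams}(b) with $\kappa=\bigO(\delta)$, each addition changes $\cA(F)$ by $\bigO(\delta)$. It therefore suffices to prove \eqref{eq:goal} for the noisy vector, which we now call $X$.

After any sequence of conditionings and mergings, the variables $Z_x$ of the remaining vertices are still independent of each other and of the rest of the randomness. Hence $L(a)\geq\delta\sum_xa_x^2$ when $a_o=0$. We also have $|X_x|\leq\Delta$ for $x\neq o$, and $R\geq1/\Delta$. Lemma~\ref{th:tame} applies with $\Gamma=\Delta^{r+2}$, so \eqref{eq:tame} always holds with $\Lambda=\bigO(\log\Delta)$.

\paragraph{Random elimination.}
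Give each vertex other than $o$ an independent exponential clock of rate $1$, and condition it when its clock rings. After each conditioning, merge with the root, one by one, the vertices at resistance more than $8R$ from it. At time $t_0=(r+1)\log(1/R)$, merge all the remaining vertices.

Resistances to the root start below $4R$ and at most double at each jump. All the vectors met are therefore $(\eps,\Lambda)$-tame with $\eps=16R$, and $\eta=\bigO(R\log^2\Delta)$. By Lemma~\ref{th:drift}, a given vertex is merged with probability at most $e^{-t_0}+2^{-\nu}e^{4t_0}=\bigO(R^{r+1})$. Fix an outcome in which the set $M$ of merged vertices has size $\bigO(nR^{r+1})$. Let $S$ be the set of conditioned vertices.

\paragraph{Summing the errors.}
Merging $x$ changes $A_0$ by $\frac12\log(2\pi/R_L(x,o))$. This is $\bigO(\log\Delta)$, because $\Delta^{-2}\leq R_L(x,o)\leq1$. In the diagrams, it replaces $L^{-1}$ by $L^{-1/2}(I-B)L^{-1/2}$, where $B$ is the orthogonal projection on the line spanned by $L^{-1/2}e_x$. By Lemma~\ref{th:diagrams}(a), the other $A_j$ change by $\bigO(1)$.

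Conditionings are handled by Proposition~\ref{th:step}. At the end only the root is left, and $\cA=0$. Summing over all steps gives
\[
 \cA(F)=\log\Prob(X_S=0)+\bigO(n\eta^r+|M|\log\Delta).
\]
Now start again from $X$ conditioned on $X_S=0$, and condition the vertices of $M$ one at a time. At each step, $0$ is a most likely value among at most $2\Delta+1$. Thus
\[
 (2\Delta+1)^{-|M|}\leq\Prob(X=0\mid X_S=0)\leq1,
\]
which proves \eqref{eq:goal}.

If $R\log^3\Delta\leq1$, then $R\log^2\Delta\leq R^{1/3}$. We apply the result with $3r$ in place of $r$, and absorb the terms $A_j(G)$ with $j\geq r$ in the error.
\end{proof}

\subsubsection{Proof of Section~\ref{sec:computations}}

\begin{proof}[Proof of Corollary~\ref{th:lattice}]
Let $P=I-L_G/d$ be the random walk matrix. Sums over $\mu$ range over its eigenvalues other than $1$. For fixed even $k$, and $s>k$ in the case of the torus, we claim
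\begin{equation}\label{eq:spectrum}
 \sum_\mu\mu^k=\bigO_k(nd^{-k/2}),\qquad\sum_\mu(1-\mu)^{-2}=\bigO(n).
\end{equation}
The first bound holds because the steps of a closed walk of length $k$ can be matched in opposite pairs. For the second, a uniform eigenvalue is the mean of $d$ independent signs, or of $d/2$ independent centered cosines. By Hoeffding's inequality, it exceeds $1/2$ with probability exponentially small in $d$. By Cauchy--Schwarz, it is then enough to have $\sum_\mu(1-\mu)^{-4}\leq nd^{\bigO(1)}$. For the hypercube, this follows from $1-\mu\geq2/d$. For the torus, cover the coordinates by $\bigO(d)$ blocks of nine, keep only a block where the frequency is nonzero, and use the integrability of $|\theta|^{-8}$ near $0$ in dimension $9$.

By vertex transitivity, $R\leq\frac4{nd}\sum_\mu(1-\mu)^{-1}=\bigO(1/d)$. So Theorem~\ref{th:main} gives $\rho(G)$ with an error $\bigO(d^{-r})$. Terms of size $\bigO(\log(n)/n)$ are negligible since $n\geq2^{d/2}$.

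We have $\ST(G)=\frac1nd^{n-1}\prod_\mu(1-\mu)$. Truncating the series of $\log(1-\mu)$ before the power $2r$ leaves a remainder $\bigO(\mu^{2r}/(1-\mu))$. By \eqref{eq:spectrum} and Cauchy--Schwarz,
\begin{equation}\label{eq:trees}
 \frac{\log\ST(G)}n=\log d-\sum_{k=1}^{2r-1}\frac{\tr P^k}{kn}+\bigO(d^{-r}).
\end{equation}

In the diagrams of $A_j(G)$, replace $T$ by $\frac1d\sum_{k<2r}\nabla P^k\nabla^\top$. This is the operation of Lemma~\ref{th:diagrams}(a) for a matrix $B$ with eigenvalues $\mu^{2r}$, so it costs $\bigO(nd^{-r})$. Each diagram becomes a rational combination of powers of $1/d$ times numbers of homomorphisms from fixed connected graphs to $G$. Sort those homomorphisms by the set of coordinate directions they use. For $s$ large enough, their number divided by $n$ is a rational polynomial in $d$, independent of $s$. The same holds for $\tr P^k/n$. Together with Stirling's series for $\hat\rho_d$, this proves that $\rho(G)-\hat\rho_d$ has an expansion with rational coefficients.

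It remains to compute the first terms. From \eqref{eq:trees},
\[
 \frac{\log\ST(G)}n=\log d-\frac1{2d}-\frac3{4d^2}+\bigO(d^{-3}).
\]
By edge transitivity, $R_e=(n-1)/m$. Let $L_G^+$ be the pseudo-inverse of the full Laplacian, so that $T=\nabla\big(\frac1dI+\frac1dP+L_G^+P^2\big)\nabla^\top$. The matrix $L_G^+P^2$ is positive semidefinite, with constant diagonal $\bigO(d^{-2})$ by \eqref{eq:spectrum}. Hence $|T_{ef}|=1/d+\bigO(d^{-2})$ for the $2d-2$ edges $f$ adjacent to $e$, and $T_{ef}=\bigO(d^{-2})$ for disjoint edges. With $\sum_fT_{ef}^2=R_e$, this gives $\sum_fT_{ef}^4=2d^{-3}+\bigO(d^{-4})$.

Up to $\bigO(d^{-3})$, formula \eqref{eq:first} now gives $A_1/n=-\frac1{2d}$ and $A_2/n=-\frac1{4d^2}$. Therefore
\[
 \rho(G)=\frac d2\log2+\frac12\log\frac2{\pi d}-\frac1{4d}+\frac1{8d^2}+\bigO(d^{-3}),
\]
and the first three terms sum to $\hat\rho_d+\bigO(d^{-3})$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:simple}}

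Here $r=1$, so all constants are absolute.

\subsubsection{Proofs of Section~\ref{sec:clusters}}

\begin{proof}[Proof of Lemma~\ref{th:clusters}]
Since $G$ is simple, the squares of the entries of its normalized adjacency matrix sum to at most $n/d$. At most $4n/d$ of its eigenvalues thus exceed $1/2$. There is therefore a subspace of $\R^V$, of codimension at most $4n/d$, on which $L_G(a)\geq\frac d2\sum_ua_u^2$. On this subspace, $(a_u-a_v)^2\leq\frac4dL_G(a)$.

Let $T'$ be the orthogonal projection on the image of this subspace by $\nabla$. Then $T'_{ee}\leq4/d$, and $T-T'$ is a projection of rank at most $4n/d$. Hence
\begin{equation}\label{eq:excess}
 \sum_e\max(R_e-4/d,\,0)\leq4n/d.
\end{equation}

It follows that at most $n$ edges have $R_e>8/d$. So all but at most $4n/d$ exceptional vertices have at least $d/2$ neighbors within resistance $8/d$. Among the nonexceptional vertices, take a maximal set with pairwise resistances above $16/d$. The balls of radius $8/d$ around them are disjoint, so this set has size at most $2n/d$. Declare its elements and the exceptional vertices to be the centers. Every vertex is within resistance $16/d$ of a center.

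From \eqref{eq:excess}, $R_e\leq1$ and $\sum_eR_e=n-1$, we get $\sum_eR_e^2\leq8n/d$. This is the expectation of $\sum R_e$ over the edges of a uniform spanning tree, so some spanning tree achieves this bound. Walk around it and list the centers in order of first visit. By the triangle inequality, this defines a path on the centers of total resistance at most $16n/d$. To obtain $\cT$, attach each other vertex to a nearest center.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:rough}]
In this proof, matrices are indexed by all the vertices, with no root. We first show
\begin{equation}\label{eq:forest}
 \log\Prob(X=0)=-\tfrac12\log\det(I+L)+\bigO(|U|)
\end{equation}
for any balanced vector, by conditioning its vertices one at a time. A vertex of variance $0$ affects neither side. Otherwise, let $\sigma=\sigma_v$ and $c=(c_{uv})_{u\neq v}$. Then
\[
 \det(I+L)=(1+\sigma^2)\det\Big(I+L/v+\frac{cc^\top}{\sigma^2(1+\sigma^2)}\Big),
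\]
and the matrix of rank one has trace at most $1$. We have $L_v(\bar a)\leq\sum_uc_{uv}a_u^2$. By Lemma~\ref{th:schur}, both $\pm(L^*-L/v)$ are thus bounded by a nonnegative diagonal matrix of trace at most $C_0$.

For positive semidefinite matrices with $M_1\leq M_2+M_3$, we have $\log\det(I+M_1)\leq\log\det(I+M_2)+\tr M_3$. Hence
\[
 \log\det(I+L)=\log(1+\sigma^2)+\log\det(I+L^*)+\bigO(1).
\]
The estimate of $\Prob(X_v=0)$ in Lemma~\ref{th:schur} now gives \eqref{eq:forest} by induction.

Expand $\det(I+L)$ in principal minors. It is the sum, over nonempty $J\subseteq U$, of the weighted number of spanning trees after identifying the vertices of $J$. In particular, it is at least $\ST(L)$. Let $W$ be the total resistance of $\cT$, and list $J=\{x_1,x_2,\dots\}$ in the order of a walk around $\cT$. Identifying those vertices one after the other multiplies $\ST(L)$ by at most
\[
 \prod_kR_L(x_k,x_{k+1})\leq\exp\sum_kR_L(x_k,x_{k+1})\leq e^{2W}.
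\]
So $\ST(L)\leq\det(I+L)\leq2^{|U|}e^{2W}\ST(L)$. We conclude with $A_0(F)=-\frac12\log\big((2\pi)^{|U|-1}\ST(L)\big)$.
\end{proof}

\subsubsection{Proof of Section~\ref{sec:trees}}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
Let $X$ be the orientation vector. We must show $\log\Prob(X=0)=A_0(F)+\bigO(n/d)$. Take the centers and the tree $\cT$ of Lemma~\ref{th:clusters}. For bounded $d$, the claim is Lemma~\ref{th:rough}, so we assume that $d$ is large.

In the network $L=L_G/4$, each vertex is within resistance $64/d$ of its center. Set $\eps=128/d$ and $t_0=\log d$. Give each vertex that is not a center an independent exponential clock of rate $1$. If it rings before $t_0$, condition the vertex, provided its current resistance to its center is at most $\eps$. Its variance is then at least $1/\eps$, so Lemma~\ref{th:drift} applies.

Let $U_t$ be the set of vertices left at time $t$. The tree $\cT$ induces a tree on $U_{t_0}$, whose total resistance in the final network we denote by $W$. Since $\nu=\Theta(d)$, Lemma~\ref{th:drift} gives, for $t\leq t_0$,
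\begin{equation}\label{eq:left}
 \E|U_t|\leq ne^{-t}+\bigO(n/d),\qquad\E W=\bigO(n/d).
\end{equation}

Let $\Phi_t$ be the sum of $\log\Prob(X_{V\setminus U_t}=0)$ and of the term $A_0$ of the vector at time $t$. Thus $\Phi_0=A_0(F)$. Consider the conditioning of $v$, with current network $L$. By Proposition~\ref{th:laplace} at $y=0$, the logarithm of its probability is $-\frac12\log(2\pi\sigma_v^2)+\bigO(1/d)$. The jump of $\Phi_t$ is therefore
\[
 -\frac12\log\frac{\sigma_v^2\ST(L^*)}{\ST(L)}+\bigO(1/d).
\]
Let $\gamma=C_0\eps$. By Lemma~\ref{th:schur}, the form $L^*$ lies between the Schur complements of $L-\gamma L_v$ and $L+\gamma L_v$. Take a center as root and set $B_v=L^{-1/2}L_vL^{-1/2}$, so that $0\leq B_v\leq I$. Then
\[
 \frac{\det(I-\gamma B_v)}{1-\gamma}\leq\frac{\sigma_v^2\ST(L^*)}{\ST(L)}\leq\frac{\det(I+\gamma B_v)}{1+\gamma}.
\]
The jump is thus $\bigO((1+\tr B_v)/d)$. Since $\sum_v\tr B_v=2(|U_t|-1)$ and each rate is at most $1$, the first bound of \eqref{eq:left} gives
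\[
 \E|\Phi_{t_0}-\Phi_0|=\bigO\Big(\frac1d\int_0^{t_0}\E|U_t|\,dt\Big)=\bigO(n/d).
\]
Lemma~\ref{th:rough}, applied to the final vector, gives $\log\Prob(X=0)-\Phi_{t_0}=\bigO(|U_{t_0}|+W)$. Taking expectations and using \eqref{eq:left} proves the first claim.

For a $d$-regular graph, expanding \eqref{eq:heuristic} with Stirling's formula gives
\[
 n\rho_\tau(G)=\log\GA(G)+\frac12\log\frac2\pi-\frac n{2d}+\bigO(n/d^2).
\]
Since $n>d$, the second claim follows. For $G=K_{d+1}$, Theorem~\ref{th:main} with $r=2$ and \eqref{eq:first} give $\log\EO(G)=\log\GA(G)-\frac12+\bigO(1/d)$. Hence $n(\rho-\rho_\tau)$ tends to $\frac12\log\frac\pi2$.
\end{proof}

\section{Conclusion}

Applying the Laplace method one vertex at a time gives the residual entropy to all orders when resistances are small, and up to $\bigO(1/d)$ for all simple graphs. Three questions remain open. The first is whether the factor $\log^2\Delta$ can be removed from Theorem~\ref{th:main}. The second is whether $\log(\EO(G)/\GA(G))=\bigO(\sum_eR_e^2)$ for every connected multigraph with even degrees, which would contain Theorem~\ref{th:simple}. The third is the extension to orientations with arbitrary prescribed out-degrees. There, the symmetry $X\mapsto-X$ is lost and diagrams with bridges appear.

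\begin{thebibliography}{99}

\bibitem[Bencs et~al.(2024)]{BBC}
F.~Bencs, M.~Borb\'enyi and P.~Csikv\'ari. Number of Eulerian orientations for Benjamini--Schramm convergent graph sequences. arXiv:2409.18012, 2024.

\bibitem[Borcea et~al.(2009)]{BBL}
J.~Borcea, P.~Br\"and\'en and T.~M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, 22:521--567, 2009.

\bibitem[Choe et~al.(2004)]{COSW}
Y.-B. Choe, J.~G. Oxley, A.~D. Sokal and D.~G. Wagner. Homogeneous multivariate polynomials with the half-plane property. \emph{Adv. in Appl. Math.}, 32:88--187, 2004.

\bibitem[Csikv\'ari and Schweitzer(2022)]{CS}
P.~Csikv\'ari and \'A.~Schweitzer. A short survey on stable polynomials, orientations and matchings. \emph{Acta Math. Hungar.}, 166:1--16, 2022.

\bibitem[de~Panafieu(2024)]{dP}
\'E.~de~Panafieu. Asymptotic expansion of regular and connected regular graphs. arXiv preprint, August 2024.

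\bibitem[Gurvits(2008)]{Gurvits}
L.~Gurvits. Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic)\linebreak[1] homogeneous polynomials: one theorem for all. \emph{Electron. J. Combin.}, 15:R66, 2008.

\bibitem[Hasheminezhad et~al.(2025)]{HIMZ}
M.~Hasheminezhad, M.~Isaev, B.~D. McKay and R.-R. Zhang. On Pauling's residual entropy estimate for regular graphs with growing degree. arXiv:2509.20671, 2025.

\bibitem[Helton and Vinnikov(2007)]{HV}
J.~W. Helton and V.~Vinnikov. Linear matrix inequality representation of sets. \emph{Comm. Pure Appl. Math.}, 60:654--674, 2007.

\bibitem[Isaev et~al.(2025a)]{IMZa}
M.~Isaev, B.~D. McKay and R.-R. Zhang. Cumulant expansion for counting Eulerian orientations. \emph{J. Combin. Theory Ser. B}, 172:263--314, 2025.

\bibitem[Isaev et~al.(2025b)]{IMZb}
M.~Isaev, B.~D. McKay and R.-R. Zhang. Correlation between residual entropy and spanning tree entropy of ice-type models on graphs. \emph{Ann. Inst. Henri Poincar\'e D}, 2025. arXiv:2409.04989.

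\bibitem[Kostochka(1995)]{Kostochka}
A.~V. Kostochka. The number of spanning trees in graphs with a given degree sequence. \emph{Random Structures Algorithms}, 6:269--274, 1995.

\bibitem[Kyng and Sachdeva(2016)]{KS}
R.~Kyng and S.~Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. In \emph{Proc. 57th IEEE Symposium on Foundations of Computer Science}, 573--582, 2016.

\bibitem[Las~Vergnas(1990)]{LasVergnas}
M.~Las~Vergnas. An upper bound for the number of Eulerian orientations of a regular graph. \emph{Combinatorica}, 10:61--65, 1990.

\bibitem[Lewis et~al.(2005)]{LPR}
A.~S. Lewis, P.~A. Parrilo and M.~V. Ramana. The Lax conjecture is true. \emph{Proc. Amer. Math. Soc.}, 133:2495--2499, 2005.

\bibitem[Lieb(1967)]{Lieb}
E.~H. Lieb. Residual entropy of square ice. \emph{Phys. Rev.}, 162:162--172, 1967.

\bibitem[Lieb and Wu(1972)]{LiebWu}
E.~H. Lieb and F.~Y. Wu. Two-dimensional ferroelectric models. In \emph{Phase Transitions and Critical Phenomena}, vol.~1, 331--490. Academic Press, 1972.

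\bibitem[Lyons and Peres(2016)]{LP}
R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem[McKay(1990)]{McKay}
B.~D. McKay. The asymptotic numbers of regular tournaments, Eulerian digraphs and Eulerian oriented graphs. \emph{Combinatorica}, 10:367--377, 1990.

\bibitem[Michelen and Sahasrabudhe(2019)]{MS}
M.~Michelen and J.~Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020, 2019.

\bibitem[Mingo and Speicher(2012)]{MingoSpeicher}
J.~A. Mingo and R.~Speicher. Sharp bounds for sums associated to graphs of matrices. \emph{J. Funct. Anal.}, 262:2272--2288, 2012.

\bibitem[Nagle(1966)]{Nagle}
J.~F. Nagle. Lattice statistics of hydrogen bonded crystals. I. The residual entropy of ice. \emph{J. Math. Phys.}, 7:1484--1491, 1966.

\bibitem[Pauling(1935)]{Pauling}
L.~Pauling. The structure and entropy of ice and of other crystals with some randomness of atomic arrangement. \emph{J. Amer. Chem. Soc.}, 57:2680--2684, 1935.

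\bibitem[Pisier(2012)]{Pisier}
G.~Pisier. Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.}, 49:237--323, 2012.

\bibitem[Schrijver(1983)]{Schrijver}
A.~Schrijver. Bounds on the number of Eulerian orientations. \emph{Combinatorica}, 3:375--380, 1983.

\bibitem[Srimani et~al.(2026)]{SVY}
S.~Srimani, J.~Verstraete and J.~Yang. Counting Eulerian orientations in regular graphs. arXiv:2611.29726, 2026.

\end{thebibliography}
\end{document}
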